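\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Cn}{\mathcal C(n)}
\newcommand{\Cp}{\mathcal C_p(n)}
\newcommand{\Cq}{\widetilde{\mathcal C_p(n)}}
\newcommand{\Dn}{\mathcal D(n)}
\newcommand{\Dq}{\widetilde{\mathcal D(n)}}
\newcommand{\Mn}{\mathcal M(2n)}
\newcommand{\Mq}{\widetilde{\mathcal M(2n)}}
\newcommand{\dH}{\delta^H}
\newcommand{\dV}{\delta^V}
\newcommand{\dq}{\widetilde{\delta^V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
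\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Euclid's algorithm and moduli of Delzant polytopes]
{Euclid's algorithm and the moduli spaces of Delzant polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Pelayo and Santos that,
for $n\geq2$, the moduli spaces of $2n$-dimensional symplectic toric
manifolds are path-connected, are not locally compact, and have spaces of
convex bodies as their completions. Instead of resolving singular fans, we
chop faces of codimension two off a cube, following the subtractive
Euclidean algorithm. The method also shows that the space of Delzant
$n$-polytopes is contractible, which answers a question of the same authors.
\end{abstract}

\maketitle
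\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Aim and method}

A full-dimensional polytope in $\R^n$ is \emph{Delzant} if exactly $n$
facets meet at each vertex and their primitive normals form a basis of
$\Z^n$. The Main Theorem of Pelayo and Santos \cite[Theorem 4.11]{PS},
which combines their Theorems 3.18 and 3.19, describes the topology and
the completions of the space $\Dn$ of these polytopes and of its quotient
$\Dq$ by integral affine maps. We reprove all of it.

The proof rests on one fact. Given finitely many polytopes with rational
edge directions, one can chop a cube into a polytope $Q$ such that each of
their Minkowski combinations becomes Delzant when any positive multiple of
$Q$ is added. Then
\[
R+tQ \qquad\text{and}\qquad (1-t)P_0+tP_1+t(1-t)Q
\]
are, respectively, a Delzant approximation of a rational polytope $R$ and
a Delzant path between Delzant polytopes $P_0$ and $P_1$.

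There are two simplifications with respect to \cite{PS}:
\begin{itemize}
\item There, a singular fan is made simplicial by barycentric subdivision,
its multiplicities are lowered using lattice points of half-open
parallelepipeds, and one needs to know that stellar subdivisions preserve
polytopality \cite[Proposition 2.13, Theorem 2.15]{PS}. Our construction
of $Q$ never leaves the class of Delzant polytopes. Its only move creates
a facet with normal $a+b$ between facets with normals $a$ and $b$, and it
terminates because of the one-line identity \eqref{eq:weight}.

\item The metric assertions are obtained without estimates. Completeness
holds because a lower limit of convex sets is convex. The volume estimate
in \cite[Lemma 3.6]{PS} is not needed. The failure of local compactness,
for which \cite{PS} refers to the planar argument of \cite{PPRS}, is a
formal consequence of density.
\end{itemize}

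Apart from textbook facts on polytopes and on $L^1$, we use without proof
only two classical properties of the Hausdorff distance
(Section~\ref{sec:metrics}) and, to pass to manifolds, Delzant's
classification. All three are also used in \cite{PS}.

\subsection{Symplectic background and earlier work}

Delzant polytopes classify symplectic toric manifolds \cite{Delzant}.
Pelayo, Pires, Ratiu and Sabatini \cite{PPRS} used this to put a metric on
the moduli space of such manifolds, and studied it for $n=2$. The
embedding into $L^1$ that we use comes from their paper. Fujita and Ohashi
\cite{FO} constructed the metric on the quotient. The idea of obtaining
paths and approximations from Minkowski sums with a sufficiently fine
Delzant polytope is due to Pelayo and Santos \cite{PS}.

Our chopping procedure is the polytope version of an algorithm on smooth
fans of De Concini and Procesi \cite{DP}, later simplified by De Concini
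and Gaiffi. In the language of fans, Lemma~\ref{lem:euclid} is contained
in \cite[Section 4]{DG}, where it is proved with a lexicographically
ordered triple and a case analysis. We prove it with a bilinear weight
instead. For recent work on smooth projective refinements of fans see
\cite{Bakhtary}.

\subsection{Main results}

\subsubsection{Path-connectedness, local compactness and completions}
Theorem~\ref{thm:main} says that, for $n\geq2$, the spaces $\Dn$ and $\Dq$
are path-connected, not locally compact, and dense in the corresponding
spaces of convex bodies, and it identifies their completions. Its
symplectic form, Theorem~\ref{thm:symplectic}, is the Main Theorem of
\cite{PS}. That paper's examples of minimal Delzant polytopes are
independent of this theorem and are not discussed here.

\subsubsection{Contractibility of $\Dn$}
Pelayo and Santos prove that $\mathcal D(2)$ is simply connected and ask
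about higher dimensions \cite[Question 3.46]{PS}.
Theorem~\ref{thm:contractible} shows that $\Dn$, with its metric topology,
is contractible for every $n$.

\subsection{Structure of the paper}
Section~\ref{sec:polytopes} constructs $Q$. Sections~\ref{sec:metrics}
and~\ref{sec:main} complete the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:contractible}, on contractibility, is not needed for that
proof. Section~\ref{sec:symplectic} restates the results for manifolds.

\section{Delzant polytopes: choppings and Minkowski sums}
\label{sec:polytopes}

\subsection{Chopping a face of codimension two}

For a vertex $x$ of a Delzant polytope $Q$, let $B_x$ be the basis of
$\Z^n$ formed by the primitive outer normals of the facets through $x$.
The tangent cone of $Q$ at $x$ is
\[
T_x=\big\{u\in\R^n \,\big|\, \ip au\leq0 \text{ for all } a\in B_x\big\}.
\]
It contains $Q-x$ and agrees with it near the origin.

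\begin{definition}
Two facet normals of $Q$, possibly equal, are \emph{neighbors} if some
$B_x$ contains both.
\end{definition}

The following operation is the usual toric blow-up.

\begin{lemma}\label{lem:chop}
Let $a\neq b$ be neighbors in a Delzant polytope $Q$, and let $m$ be the
maximum of $\ip{a+b}{\cdot}$ on $Q$. For small $\varepsilon>0$ the
\emph{chopping}
\[
Q'=\big\{y\in Q \,\big|\, \ip{a+b}{y}\leq m-\varepsilon\big\}
\]
is Delzant. Each pair of distinct neighbors in $Q'$ is either a pair of
neighbors in $Q$ other than $\{a,b\}$, or a \emph{new pair} $\{a+b,c\}$
with $c$ a neighbor in $Q$ of both $a$ and $b$.
\end{lemma}

\begin{proof}
The maximum $m$ is attained exactly on the face $F$ where the facets with
normals $a$ and $b$ meet. Take $\varepsilon$ so small that the cutting
hyperplane strictly separates $F$ from the vertices outside $F$. These
vertices survive with their bases, none of which contains both $a$ and
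$b$. Any other vertex $y$ of $Q'$ is interior to an edge of $Q$ that
leaves $F$ at some vertex $x$. This edge lies on all but one of the facets
through $x$, and the missing facet has normal $a$ or $b$. So the normals
of the inequalities that are tight at $y$ are obtained from $B_x$ by
replacing one of $a,b$ with $a+b$. They again form a basis of $\Z^n$, and
both assertions follow.
\end{proof}

\subsection{Euclid's algorithm on a cube}

Say that a Delzant polytope is \emph{compatible} with $v\in\Z^n$ if the
integer \emph{weight}
\[
w_v(a,b):=\ip av\,\ip bv
\]
is nonnegative for all neighbors $a,b$. For $a=b$ this is automatic.

\begin{lemma}[cf.~\cite{DP,DG}]\label{lem:euclid}
For every finite set $V\subset\Z^n$ there is a Delzant polytope compatible
with all $v\in V$.
\end{lemma}

\begin{proof}
After a chopping at $\{a,b\}$, the weight of a new pair is the sum of the
weights of two old pairs of neighbors:
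\begin{equation}\label{eq:weight}
w_v(a+b,c)=w_v(a,c)+w_v(b,c).
\end{equation}
Hence choppings preserve compatibility. We start from the cube $[0,1]^n$
and treat the elements of $V$ one at a time, so it suffices to make a
given Delzant polytope compatible with a single $v$ by choppings.

Suppose that the least weight of a pair of neighbors is $-M<0$, and chop
at a pair $\{a,b\}$ of this weight. Both terms on the right of
\eqref{eq:weight} are at least $-M$. Since $\ip av$ and $\ip bv$ have
opposite signs, either one term is positive or both are zero. So all new
pairs have weight greater than $-M$, while the pair $\{a,b\}$ has
disappeared. After finitely many such steps the least weight has
increased. Being an integer, it eventually becomes nonnegative.
\end{proof}

\begin{example}
Let $v=(2,-3)$. At the corner of the square with normals $(1,0)$ and
$(0,1)$ the values of $\ip{\cdot}{v}$ are $2$ and $-3$. The procedure
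creates there the normals $(1,1)$, $(2,1)$, $(3,2)$, with values
$-1$, $1$, $0$. Up to signs, this is the subtractive Euclidean algorithm
for $2$ and $3$.
\end{example}

\subsection{A summand that makes rational polytopes Delzant}

We call a polytope of any dimension in $\R^n$ \emph{rational} if each of
its edges is parallel to a nonzero integer vector. Delzant polytopes are
rational, and so are polytopes with vertices in $\Q^n$. Sums of sets are
Minkowski sums.

\begin{theorem}\label{thm:summand}
Given rational polytopes $R_1,\dots,R_k\subset\R^n$, there is a Delzant
polytope $Q$ such that
\[
S=tQ+t_1R_1+\dots+t_kR_k
\]
is Delzant for all $t>0$ and $t_1,\dots,t_k\geq0$.
\end{theorem}

\begin{proof}
Let $V$ consist of one nonzero integer vector parallel to each edge of
each $R_j$, and take $Q$ from Lemma~\ref{lem:euclid}.

Fix a vertex $x$ of $Q$, and let $p_j$ be a vertex of $R_j$ maximizing
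$\sum_{a\in B_x}\ip a\cdot$. If $u$ points along an edge of $R_j$ away
from $p_j$, then the numbers $\ip au$, $a\in B_x$, have nonpositive sum.
By compatibility no two of them have opposite signs. So all are
nonpositive, that is, $u\in T_x$. As $R_j-p_j$ lies in the cone generated
by these vectors $u$, we get $R_j-p_j\subset T_x$. Therefore the point
$y_x=tx+\sum_j t_jp_j$ satisfies
\[
t(Q-x)\subset S-y_x\subset T_x .
\]
The outer two sets agree near the origin. Thus $y_x$ is a vertex of $S$
with tangent cone $T_x$, and its facet normals are the basis $B_x$.

There are no other vertices. Indeed, any linear functional is maximized on
$Q$ at some vertex $x$. It is then nonpositive on $T_x$, so it is
maximized on $S$ at $y_x$.
\end{proof}

\section{Topology of the spaces of Delzant polytopes}

\subsection{Complete spaces of convex bodies}\label{sec:metrics}

We keep the notation of \cite{PS}. Thus $\Cn$ is the set of nonempty
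compact convex subsets of $\R^n$, and $\Cp$ consists of those with
nonempty interior. With $\mathbb B$ the closed unit ball, the Hausdorff
distance on $\Cn$ and the symmetric difference distance on $\Cp$ are
\begin{align*}
\dH(K,L)&=\min\big\{r\geq0 \,\big|\, K\subset L+r\mathbb B,\
L\subset K+r\mathbb B\big\},\\
\dV(K,L)&=\Vol(K\triangle L)=\|\mathbf 1_K-\mathbf 1_L\|_{L^1}.
\end{align*}
We adjoin to $(\Cp,\dV)$ a point $0$, which stands for the zero function,
so that $\dV(K,0)=\Vol(K)$. We use two classical facts:
\begin{itemize}
\item[(A)] The space $(\Cn,\dH)$ is complete
\cite[Section 1.8]{Schneider}.
\item[(B)] The distances $\dH$ and $\dV$ define the same topology on $\Cp$
\cite{SW}.
\end{itemize}
For fixed $K_1,\dots,K_k\in\Cn$, the body $\sum_j t_jK_j$ depends
continuously on $t_1,\dots,t_k\geq0$ with respect to $\dH$, because
replacing the $t_j$ by $t_j'$ moves each point $\sum_j t_jx_j$ by at most
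$\sum_j|t_j-t_j'|\max_{x\in K_j}\|x\|$.

\begin{proposition}\label{prop:complete}
The space $X=\Cp\cup\{0\}$ is complete for $\dV$.
\end{proposition}

\begin{proof}
It is enough to consider a Cauchy sequence $(K_j)$ in $\Cp$. The functions
$\mathbf 1_{K_j}$ converge in $L^1$ and, after passing to a subsequence,
almost everywhere. Their limit is then the indicator function of
\[
E=\bigcup_{m}\,\bigcap_{j\geq m}K_j .
\]
This set has finite volume, and it is convex, being an increasing union of
convex sets. If $\Vol(E)=0$, then $K_j\to0$. Otherwise $E$ contains a
ball, so convexity and finite volume force it to be bounded. The boundary
of a convex set is null, and so $K_j\to\overline E\in\Cp$.
\end{proof}

Let $G=\AGL(n,\Z)$ be the group of maps $x\mapsto Ax+c$ with
$A\in\GL(n,\Z)$ and $c\in\R^n$. It acts on $X$ by isometries, fixing $0$
and preserving $\Dn$. Put $\Cq=\Cp/G$ and $\Dq=\Dn/G$, and define on
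$X/G=\Cq\cup\{0\}$
\[
\dq([K],[L])=\inf_{g\in G}\dV(K,gL).
\]
The next statement is known from \cite[Theorems 3.2 and 3.3]{FO} and
\cite[Proposition 3.9]{PS}. As noted in \cite{FO}, the issue is whether
orbits are closed. Fact (B) settles this quickly.

\begin{proposition}\label{prop:quotient}
The function $\dq$ is a complete metric on $\Cq\cup\{0\}$. It induces the
quotient topologies on $\Cq$ and on $\Dq$.
\end{proposition}

\begin{proof}
Symmetry and the triangle inequality hold because $G$ is a group of
isometries. Suppose that $\dq([K],[L])=0$, say $g_jL\to K$. Then $K$ and
$L$ have equal volume, so either both are $0$ or both lie in $\Cp$. In the
latter case, by (B), the bodies $g_jL$ stay in a bounded set. Since $L$
contains a ball, the coefficients of the affine maps $g_j$ are bounded. A
subsequence converges to some $g\in G$, and $K=gL$. So $\dq$ is a metric.

For any invariant $Y\subset X$, the projection $Y\to Y/G$ maps each open
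ball onto an open ball of the same radius. It is therefore continuous and
open, hence a quotient map. Finally, a Cauchy sequence in $X/G$ has a
subsequence whose $j$th and $(j+1)$st terms are at distance less than
$2^{-j}$. Lift it term by term to $X$, keeping these bounds. The lift
converges by Proposition~\ref{prop:complete}, and hence so does the
original sequence.
\end{proof}

\subsection{Paths, density and local compactness}\label{sec:main}

\begin{theorem}[{Pelayo--Santos \cite[Theorems 3.18 and 3.19]{PS}}]
\label{thm:main}
Let $n\geq2$.
\begin{itemize}
\item[(1)] $\Dn$ and $\Dq$ are path-connected.
\item[(2)] $\Dn$ is dense in $\Cp$. Its completion is $\Cn$ for $\dH$ and
$\Cp\cup\{0\}$ for $\dV$.
\item[(3)] $\Dq$ is dense in $\Cq$. The metric $\dq$ induces its quotient
topology, and its completion is $\Cq\cup\{0\}$.
\item[(4)] Neither $\Dn$ nor $\Dq$ is locally compact. In fact, no point
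of either space has a compact neighborhood.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Apply Theorem~\ref{thm:summand} to $P_0,P_1\in\Dn$. Then
\[
t\longmapsto(1-t)P_0+tP_1+t(1-t)Q,\qquad t\in[0,1],
\]
is a path in $\Dn$ from $P_0$ to $P_1$. It projects to a path in $\Dq$.

(2) Let $K\in\Cn$ and $\varepsilon>0$. Cover $K$ by finitely many balls of
radius $\varepsilon$ that meet $K$ and have centers in $\Q^n$. The convex
hull $R$ of the centers satisfies $\dH(K,R)\leq\varepsilon$. By
Theorem~\ref{thm:summand}, $R$ is the limit of Delzant polytopes $R+tQ$ as
$t\to0^+$. So $\Dn$ is dense in $(\Cn,\dH)$, which is complete by (A). By
(B) it is also dense in $(\Cp,\dV)$. Since small cubes tend to $0$, it is
dense in $X$, which is complete by Proposition~\ref{prop:complete}.

(3) Density passes to the quotient, and the rest is
Proposition~\ref{prop:quotient}.

(4) Suppose that $N\subset\Dn$ is a compact neighborhood of $P$. Choose an
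open set $U\subset\Cp$ with $P\in U$ and $U\cap\Dn\subset N$. Since $N$ is
closed in $\Cp$ and $U\cap\Dn$ is dense in $U$, we get $U\subset N$. But
$U$ contains $P+t\mathbb B$ for small $t>0$. This body is a union of
balls, so it has no corners and, as $n\geq2$, it is not a polytope. This
is a contradiction. The same argument applies to $\Dq\subset\Cq$, using
$[P+t\mathbb B]$.
\end{proof}

The hypothesis $n\geq2$ is used only in (4), where it is necessary because
$\mathcal D(1)=\mathcal C_p(1)$.

\subsection{The space $\Dn$ is contractible}\label{sec:contractible}

Iterating Theorem~\ref{thm:summand} produces a dense subset of $\Dn$ that
is convex for Minkowski combinations. We deform $\Dn$ into it by a
standard partition of unity argument, in the style of Dugundji
\cite{Dugundji}.

\begin{theorem}\label{thm:contractible}
The space $\Dn$ is contractible for every $n\geq1$.
\end{theorem}

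\begin{proof}
List the polytopes with vertices in $\Q^n$ as $R_1,R_2,\dots$, each one
infinitely often. Recursively, apply Theorem~\ref{thm:summand} to
$P_1,\dots,P_{k-1},R_k$ to obtain $Q_k$, and put
$P_k=R_k+\varepsilon_kQ_k$ with $\varepsilon_k>0$ so small that
$\dH(P_k,R_k)<1/k$. The sequence $(P_k)$ is dense in $\Cn$. Let
$\mathcal E$ be the set of finite convex Minkowski combinations of the
$P_k$. Then $\mathcal E\subset\Dn$: if $k$ is the largest index with
positive coefficient, the combination is Delzant by the choice of $Q_k$.

For $K\in\Dn$ and $0<t\leq1$ put
\[
f_k=\dH(K,P_k)+kt,\qquad m=\min_k f_k,\qquad
\lambda_k=\max\{0,\,m+t-f_k\}.
\]
Only indices with $kt\leq f_1+t$ can attain the minimum or have
$\lambda_k>0$, and locally in $(K,t)$ there are finitely many of these.
Moreover $\sum_k\lambda_k\geq t$. Hence
\[
H(K,t)=\frac1{\sum_k\lambda_k}\,\sum_k\lambda_kP_k
\]
is a continuous map $\Dn\times(0,1]\to\mathcal E$.

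If $\lambda_k>0$, then $P_k\subset K+(m+t)\mathbb B$ and
$K\subset P_k+(m+t)\mathbb B$. Taking convex combinations gives
$\dH(H(K,t),K)\leq m+t$. As $(K,t)\to(K_0,0)$ we have
$\limsup m\leq\dH(K_0,P_k)$ for every $k$, so $m\to0$ by density. Thus
$H(K,0)=K$ extends $H$ continuously, and the identity of $\Dn$ is
homotopic to $H(\cdot,1)$. Finally, $(1-s)H(K,1)+sP_1$ for $s\in[0,1]$ is
a homotopy inside $\mathcal E$ from $H(\cdot,1)$ to a constant map.
\end{proof}

\section{Consequences for symplectic toric manifolds}
\label{sec:symplectic}

\subsection{The Delzant correspondence}

A symplectic toric manifold of dimension $2n$ is a compact connected
symplectic $2n$-manifold $M$ with an effective Hamiltonian action of
$\T^n$ and a chosen momentum map $\mu\colon M\to\R^n$. Let $\Mn$ be the
set of these up to equivariant symplectomorphisms preserving $\mu$. Let
$\Mq$ be the set of these up to symplectomorphisms that are equivariant
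with respect to some automorphism of $\T^n$.

By Delzant's theorem \cite{Delzant}, the assignment $M\mapsto\mu(M)$ is a
bijection $\Mn\to\Dn$. By \cite[Proposition 2.3]{KKP} it induces a
bijection $\Mq\to\Dq$. The metrics and topologies on $\Mn$ and $\Mq$ are
by definition the pullbacks under these bijections \cite{PPRS,PS}.

\subsection{The Main Theorem for $\Mn$ and $\Mq$}

With these identifications, Theorem~\ref{thm:main} reads as follows.

\begin{theorem}[{Pelayo--Santos \cite[Theorem 4.11]{PS}}]
\label{thm:symplectic}
For $n\geq2$, both $\Mn$ and $\Mq$ are path-connected and neither is
locally compact. The first is dense in $\Cp$, with completion $\Cn$ for
$\dH$ and $\Cp\cup\{0\}$ for $\dV$. The second is dense in $\Cq$, with
completion $\Cq\cup\{0\}$ for $\dq$.
\end{theorem}

In the same way, Theorem~\ref{thm:contractible} gives:

\begin{corollary}
The moduli space $\Mn$ is contractible for every $n\geq1$.
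\end{corollary}

\end{document}
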